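\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Gaussian and stable limit laws for mesh patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The number of occurrences of a classical or vincular pattern in a random permutation is asymptotically normal. We study the same question for mesh patterns. To each pattern that is not tied to the border of its diagram we attach a combinatorial parameter $\rho$. We prove normality for $\rho<2$, under a nondegeneracy condition that can be read from the diagram, and show that it fails for $2<\rho<\infty$. Every pattern with one shaded inner rectangle, and in particular every boxed pattern, is shown to be asymptotically normal. With two rectangles we obtain stable limits of every rational index in $(0,2)$.
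\end{abstract}

\maketitle

\section{Introduction}

The distribution of pattern counts is a central subject in the study of random permutations. Let $S_n$ denote the set of permutations of $\{1,\dots,n\}$, and write $[i,j]$ for an interval of integers. Following Br\"and\'en and Claesson \cite{BC}, a \emph{mesh pattern} of length $k$ is a pair $p=(\pi,R)$ with $\pi\in S_k$ and $R\subseteq[0,k]^2$. We always assume $k\ge2$.

Draw $\sigma\in S_n$ as the set of points $(i,\sigma(i))$, and choose $k$ of them in the same relative order as $\pi$. The vertical and horizontal lines through these points cut the plane into boxes $(i,j)$, $0\le i,j\le k$, numbered from the left and from the bottom. The boxes in $R$ are \emph{shaded}. The chosen points form an \emph{occurrence} of $p$ if no other point lies in a shaded box.

For $R=\emptyset$ we get the classical patterns, and shading whole columns between the points gives the vincular patterns. The choice $R=[1,k-1]^2$ gives the \emph{boxed} patterns of Avgustinovich, Kitaev and Valyuzhenich \cite{AKV}. A single shaded box encodes a barred pattern with one bar.

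Let $X_n$ be the number of occurrences of $p$ in a uniform element of $S_n$, and put
\[
\mu_n=\E X_n,\qquad X_n^*=\frac{X_n-\mu_n}{\sqrt{\Var X_n}}.
\]
We call $p$ \emph{asymptotically normal} if $X_n^*$ converges in distribution to a standard Gaussian. Fulman \cite{Fu} proved this for consecutive patterns and B\'ona \cite{Bo} for classical patterns; see also \cite{JNZ}. For vincular patterns F\'eray \cite{Fe} obtained a possibly degenerate Gaussian limit, and Hofer \cite{Ho} proved that all of them are asymptotically normal. In contrast, successions have a Poisson limit \cite{Ka}; see \cite{DK} for bivincular patterns. This leaves the following problem.

\begin{problem}\label{prob}
Which mesh patterns are asymptotically normal, and what other limit laws occur?
\end{problem}

Work on general shadings has concentrated on exact distributions and equidistributions of short patterns \cite{KZ,ZZ} and on the probability of containment \cite{GS}. We know of no earlier central limit theorem for boxed or barred patterns of arbitrary length. In this paper we prove such a theorem, give a criterion for normality in a much larger class, and construct a family of stable limits. The parts of Problem~\ref{prob} that we leave open are listed in Section~\ref{sec:rem}.

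The sets $\{i\}\times[0,k]$ and $[0,k]\times\{i\}$ with $1\le i\le k-1$ are called \emph{column} $i$ and \emph{row} $i$. These $2k-2$ sets are the \emph{lines} of the diagram. A line contained in $R$ is \emph{full}. We say that $p$ is \emph{floating} if every shaded box outside $[1,k-1]^2$ lies in a full line. Classical, vincular and boxed patterns are floating.

A \emph{cover} of a floating pattern is a set of lines whose union contains $R$. It necessarily contains every full line. Let $\tau$ be the minimum size of a cover. We view a cover $C$ as a multigraph on the $k$ points of $\pi$: column $i$ joins the points in positions $i$ and $i+1$, and row $j$ joins the points with values $j$ and $j+1$. Let $e_C(S)$ be the number of edges inside a set $S$ of points, and put
\[
\delta(C)=|C|-\tau,\qquad \gamma(C)=\max_{S\ne\emptyset}\bigl(e_C(S)-|S|+1\bigr).
\]
Thus $\gamma(C)\ge0$, with equality exactly when $C$ is a forest. Define
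\[
\rho=\inf\{r\ge0:\ \gamma(C)\le r\,\delta(C)\text{ for every cover }C\}.
\]
Then $\rho<\infty$ if and only if every minimum cover is a forest, and in that case $\tau\le k-1$.

A line is \emph{loose} if it belongs to no minimum cover. The lower left corner is \emph{free} if every point of $\pi$ has a loose column to its left or a loose row below it. The same definition applies, by symmetry, to the other three corners.

Our first result is an analogue of Ruci\'nski's criterion for subgraph counts in random graphs \cite{Ru}.

\begin{theorem}\label{main1}
Let $p$ be a floating pattern with $\rho<\infty$, and put $a=k-\tau$. Then $\mu_n=n^{a+o(1)}$, and the following hold.
\begin{enumerate}
\item[(i)] If $p$ has a free corner, then
\begin{equation}\label{eq:nondeg}
\Var X_n\ge n^{2a-1-o(1)}.
\end{equation}
\item[(ii)] If $\rho<2$ and \eqref{eq:nondeg} holds, then $p$ is asymptotically normal and $\Var X_n=n^{2a-1+o(1)}$.
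\item[(iii)] If $\rho>2$, then $X_n^*\to0$ in probability.
\end{enumerate}
\end{theorem}

\begin{corollary}
A floating pattern with a free corner and $\rho\notin\{2,\infty\}$ is asymptotically normal if and only if $\rho<2$.
\end{corollary}

\begin{remark}\label{rem:check}
Two observations help to check the hypotheses.
\begin{enumerate}
\item A set of parallel lines is a forest, and adding a line raises $\gamma$ by at most one.
\item If column $1$ or column $k-1$ is loose and some row is loose, then there is a free corner. For instance, if column $1$ is loose, it lies to the left of every point but the first, and a loose row lies either below or above the first point. The same holds with rows and columns exchanged.
\end{enumerate}
A classical or nonconsecutive vincular pattern therefore has $\rho\le1$ and a free corner. So Theorem~\ref{main1} includes the asymptotic normality of these patterns.
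\end{remark}

For one rectangle no side condition is needed.

\begin{theorem}\label{main2}
Let $A,B\subseteq[1,k-1]$ be nonempty intervals. For every $\pi\in S_k$ the pattern $(\pi,A\times B)$ is asymptotically normal, with mean $n^{a+o(1)}$ and variance $n^{2a-1+o(1)}$, where $a=k-\min(|A|,|B|)$.
\end{theorem}

\begin{corollary}
Every boxed pattern is asymptotically normal. So is every barred pattern with one bar whose barred entry is not the first, last, smallest or largest entry.
\end{corollary}

With two rectangles the answer changes. For $s\ge1$ and $t\ge2$, put $k=s+t+2$ and
\[
p_{s,t}=\bigl(12\cdots k,\ ([1,t]\times[0,k])\cup([t+2,k-1]\times[1,t])\bigr).
\]

\begin{theorem}\label{main3}
If $t>2s$, then $p_{s,t}$ is asymptotically normal. If $\alpha=t/s<2$, then there are constants $b_n$ such that $(X_n-b_n)/n^{1+1/\alpha}$ converges in distribution to the totally skewed $\alpha$-stable law with characteristic function
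\begin{equation}\label{eq:stable}
\theta\mapsto\exp\int_0^\infty\bigl(e^{\mathrm{i}\theta x}-1-\mathrm{i}\theta x\mathbf 1_{x\le1}\bigr)\frac{\kappa\alpha\,dx}{x^{\alpha+1}},
\end{equation}
where $1/\kappa=t!\,((s+1)!)^{\alpha}(\alpha+1)((s+1)\alpha+1)$.
\end{theorem}

\begin{corollary}
For every rational $\alpha\in(0,2)$, some mesh pattern has an $\alpha$-stable limit law.
\end{corollary}

Theorems~\ref{main1}, \ref{main2} and \ref{main3} are proved in Sections~\ref{sec:1}, \ref{sec:2} and \ref{sec:3}. We use the Efron--Stein inequality \cite{St} several times: if $f$ is a function of independent variables and $f^{(j)}$ is its value after the $j$th variable is resampled, then $\Var f\le\frac12\sum_j\E(f-f^{(j)})^2$. The letter $c$ denotes positive constants independent of $n$, and $n$ is always large.

\section{Proof of Theorem~\ref{main1}}\label{sec:1}

We realize the uniform permutation as the relative order of independent uniform points $Z_1,\dots,Z_n$ of the unit square. Given $k$ points in the order $\pi$, let $x_\ell$ be the width of the line $\ell$, that is, the corresponding gap between consecutive abscissas or ordinates. Let $u$ and $v$ be the total widths of the full columns and of the full rows. Write $\ell\sim\ell'$ if $\ell$ is a column, $\ell'$ is a row, neither is full, and they meet in a shaded box. Since $p$ is floating, the shaded area is
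\begin{equation}\label{eq:area}
w=u+v-uv+\sum_{\ell\sim\ell'}x_\ell x_{\ell'}.
\end{equation}

\begin{lemma}\label{lem:mean}
Every floating pattern satisfies $\mu_n\ge cn^{k-\tau}$. If $\tau<k$, then also $\mu_n-\mu_{n-1}\ge cn^{k-\tau-1}$.
\end{lemma}

\begin{proof}
For $k$ independent uniform points, the relative order, the column widths and the row widths are independent. Each of the two vectors of widths has density $h(x)=k!\,(1-\sum x_\ell)$ on the simplex. Hence $\mu_n=\binom nk I_{n-k}/k!$, where $I_N=\E(1-w)^N$.

Put $w_\ell=x_\ell\,\partial w/\partial x_\ell$. The function $x_\ell h$ vanishes at both ends of the range of $x_\ell$, and its derivative in $x_\ell$ is at most $h$. Integration by parts gives
\[
N\,\E\bigl[w_\ell(1-w)^{N-1}\bigr]\le I_N.
\]
For a minimum cover $C$, formula \eqref{eq:area} shows that $\sum_{\ell\in C}w_\ell\ge w-uv\ge w(1-w)$. Summing over $C$ yields $N(I_N-I_{N+1})\le\tau I_N$. Therefore
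\[
\frac{\mu_{n+1}}{\mu_n}\ge\frac{n+1}{n+1-k}\Bigl(1-\frac{\tau}{n-k}\Bigr)=1+\frac{k-\tau}{n}+O(n^{-2}),
\]
which implies both claims.
\end{proof}

From now on assume $\rho<\infty$. Fix $\eps>0$ with $1/\eps$ an integer. Constant factors may depend on $\eps$, but the constants in exponents $O(\eps)$ do not.

A \emph{candidate} is a set of $k$ points in the order $\pi$ with $w\le n^{\eps-1}$. Its \emph{type} is the vector $\lambda=(\lambda_\ell)$ given by
\[
\lambda_\ell=\min\bigl(1,\ \eps+\eps\lceil-\eps^{-1}\log_n x_\ell\rceil\bigr).
\]
The number of types is bounded independently of $n$. By \eqref{eq:area},
\begin{equation}\label{eq:type}
x_\ell\le n^{2\eps-\lambda_\ell},\qquad \lambda_\ell=1\ \text{ if $\ell$ is full},\qquad \lambda_\ell+\lambda_{\ell'}\ge1\ \text{ if }\ell\sim\ell'.
\end{equation}
Let $X_{n,\lambda}$ count the occurrences that are candidates of type $\lambda$. The expected number of occurrences that are not candidates is at most $n^k(1-n^{\eps-1})^{n-k}$. As $X_n\le n^k$, the $L^2$ norm of $X_n-\sum_\lambda X_{n,\lambda}$ is smaller than every power of $n$.

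Let $S$ be a nonempty set of points of $\pi$. A \emph{stretch} of $S$ is the set of columns between two horizontally consecutive points of $S$, or the set of rows between two vertically consecutive ones. Put
\[
e_\lambda(S)=\sum_{J\text{ a stretch of }S}\ \min_{\ell\in J}\lambda_\ell,
\]
and define
\[
\delta(\lambda)=\sum_\ell\lambda_\ell-\tau,\qquad \gamma(\lambda)=\max_{S\ne\emptyset}\bigl(e_\lambda(S)-|S|+1\bigr)\ge0.
\]

\begin{lemma}\label{lem:round}
Every type satisfies $\delta(\lambda)\ge0$ and $\gamma(\lambda)\le\rho\,\delta(\lambda)$. If $\ell$ is loose, then $\lambda_\ell\le\delta(\lambda)$.
\end{lemma}

\begin{proof}
For $0<\theta<1$, let $C_\theta$ consist of the columns with $\lambda_\ell>\theta$ and the rows with $\lambda_\ell\ge1-\theta$. By \eqref{eq:type} this is a cover. Each line $\ell$ belongs to $C_\theta$ for a set of $\theta$ of measure $\lambda_\ell$. Hence $\delta(\lambda)=\int_0^1\delta(C_\theta)\,d\theta\ge0$. A cover containing a loose line has $\delta\ge1$, which gives the last claim.

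Let $e'_C(S)$ be the number of stretches of $S$ contained in $C$, so that $e_\lambda(S)=\int_0^1e'_{C_\theta}(S)\,d\theta$. It remains to show that $e'_C(S)-|S|+1\le\gamma(C)$. Among the sets maximizing the left side, take a largest one, $S$. Suppose that a stretch contained in $C$ has at least two lines, and add to $S$ a point lying between two of them. This raises $e'_C$ by one in the direction of that stretch, and does not lower it in the other direction, contrary to the choice of $S$. So each stretch contained in $C$ is a single edge inside $S$, and $e'_C(S)=e_C(S)$.
\end{proof}

In the next two lemmas we fix $\lambda$ and write $\delta=\delta(\lambda)$ and $\gamma=\gamma(\lambda)$.

\begin{lemma}\label{lem:ext}
Consider at most $3n$ independent uniform points.
\begin{enumerate}
\item[(a)] Prescribe locations for a nonempty set $S$ of points of $\pi$. The expected number of ways to complete them to a candidate of type $\lambda$ with the random points is $O(n^{a-1-\delta+\gamma+4k\eps})$. If $|S|=1$, it is $O(n^{a-1-\delta+4k\eps})$.
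\item[(b)] For a fixed location $z$, the expected number of candidates of type $\lambda$ whose shaded region contains $z$ is $O(n^{a-1-\delta+4k\eps})$.
\end{enumerate}
The bounds are uniform in the prescribed locations.
\end{lemma}

\begin{proof}
(a) From each stretch of $S$ omit one line with smallest $\lambda_\ell$. The widths of all the remaining lines determine the coordinates of the new points by a change of variables of determinant $\pm1$. By \eqref{eq:type}, the admissible set of coordinates has volume at most $n^{-\tau-\delta+e_\lambda(S)+4k\eps}$. Multiply by $(3n)^{k-|S|}$ and use $e_\lambda(S)-|S|\le\gamma-1$. If $|S|=1$, then $e_\lambda(S)-|S|=-1$.

(b) The widths range over a set of volume at most $n^{-\tau-\delta+4(k-1)\eps}$, and they determine the candidate up to translation. The translations that put $z$ in a given full line $\ell$ have measure at most $x_\ell$. Those that put it in the box where $\ell\sim\ell'$ meet have measure at most $x_\ell x_{\ell'}$. Each of these numbers is at most $n^{\eps-1}$. Multiply by $(3n)^k$.
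\end{proof}

Let $\mathcal P$ be a sample of at most $3n$ independent uniform points. The \emph{support} of a candidate in $\mathcal P$ consists of its $k$ points and the points of $\mathcal P$ in its shaded region. Whether the candidate is an occurrence in a subsample depends only on which points of its support belong to that subsample. For $z\in\mathcal P$, let $d_\lambda(z)$ be the number of candidates of type $\lambda$ whose support contains $z$.

\begin{lemma}\label{lem:deg}
For each fixed integer $r\ge1$,
\begin{equation}\label{eq:deg}
\E\, d_\lambda(z)^r=O\bigl(n^{r(a-1-\delta+4k\eps)+(r-1)\gamma}\bigr).
\end{equation}
Moreover,
\begin{equation}\label{eq:piece}
\E X_{n,\lambda}\le n^{a-\delta+O(\eps)},\qquad \Var X_{n,\lambda}\le n^{2a-1+\gamma-2\delta+O(\eps)}.
\end{equation}
\end{lemma}

\begin{proof}
The left side of \eqref{eq:deg} is the expected number of $r$-tuples of candidates whose supports contain $z$. Condition on $z$, and specify which points of these candidates coincide with each other or with $z$. There are boundedly many ways to do this.

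Now choose the candidates in turn. The first one has $z$ among its points or in its shaded region, so by Lemma~\ref{lem:ext} it contributes a factor $O(n^{a-1-\delta+4k\eps})$. Each later one contributes at most $n^\gamma$ times this bound: use part (a) if some of its points are already determined, and part (b) otherwise. This proves \eqref{eq:deg}.

The case $r=1$ bounds the mean. Replacing $Z_j$ by an independent copy $Z_j'$ changes $X_{n,\lambda}$ by at most $d_\lambda(Z_j)+d_\lambda(Z'_j)$, computed among the $n+1$ points. The case $r=2$ and the Efron--Stein inequality then bound the variance.
\end{proof}

Since $\eps$ is arbitrarily small, Lemmas~\ref{lem:mean} and \ref{lem:deg} give $\mu_n=n^{a+o(1)}$.

\begin{proof}[Proof of Theorem~\ref{main1}\,(i)]
Assume that the lower left corner is free. Put $g(z)=\E(X_n\mid Z_n=z)$ and $\eta=n^{-5k\eps}$, and let both coordinates of $z$ be at most $\eta$.

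Suppose that $z$ plays the role of a given point of $\pi$ in a candidate of type $\lambda$. A certain loose line $\ell$ then lies to the left of $z$ or below it, so $x_\ell\le\eta$. Since $\lambda_\ell\le\delta(\lambda)$, we may multiply the volume bound in the proof of Lemma~\ref{lem:ext}(a) by $\eta n^{\delta(\lambda)}$. Occurrences that are not candidates are again negligible. Thus the expected number of occurrences using $z$ is $O(\eta n^{a-1+4k\eps})=o(n^{a-1})$.

Any other occurrence is also an occurrence among $Z_1,\dots,Z_{n-1}$. By Lemma~\ref{lem:mean},
\[
g(z)\le\mu_{n-1}+o(n^{a-1})\le\mu_n-cn^{a-1}.
\]
The variables $g(Z_j)-\mu_n$ are mutually orthogonal projections of $X_n-\mu_n$. Hence
\[
\Var X_n\ge n\Var g(Z_n)\ge c\,\eta^2n^{2a-1}.
\]
As $\eps$ is arbitrarily small, \eqref{eq:nondeg} follows.
\end{proof}

For part (ii) we use a theorem of Chatterjee \cite[Theorem~2.2]{Ch}. Let $Z'$ be an independent copy of $Z=(Z_1,\dots,Z_n)$. For $J\subseteq[1,n]$, obtain $Z^J$ from $Z$ by replacing $Z_j$ with $Z_j'$ for all $j\in J$. For $j\notin J$ put $\Delta_jf(Z^J)=f(Z^J)-f(Z^{J\cup\{j\}})$, and let
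\[
T_J=\sum_{j\notin J}\Delta_jf(Z)\,\Delta_jf(Z^J),\qquad T=\frac12\sum_{J\subsetneq[1,n]}\frac{T_J}{\binom n{|J|}(n-|J|)}.
\]
If $0<V=\Var f(Z)<\infty$, then the Wasserstein distance from $(f(Z)-\E f(Z))/\sqrt V$ to the standard Gaussian is at most
\begin{equation}\label{eq:chat}
\frac{\sqrt{\Var T}}{V}+\frac1{2V^{3/2}}\sum_{j=1}^n\E|\Delta_jf(Z)|^3.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main1}\,(ii)]
By Lemma~\ref{lem:round} and \eqref{eq:piece},
\[
\Var X_{n,\lambda}\le n^{2a-1-(2-\rho)\delta(\lambda)+O(\eps)}.
\]
Together with \eqref{eq:nondeg}, this gives $\Var X_n=n^{2a-1+o(1)}$. Let $f(Z)$ be the sum of the $X_{n,\lambda}$ with $\delta(\lambda)\le1/20$. For small $\eps$ we have $\Var(X_n-f(Z))=o(\Var X_n)$. So $V\sim\Var X_n$, and it suffices to show that \eqref{eq:chat} tends to $0$. From here on we consider only the types included in $f$. They satisfy $\gamma(\lambda)-\delta(\lambda)\le1/20$.

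Let $\mathcal P$ consist of the points of $Z$ and $Z'$ and one more independent point $z^*$. Put $M=n^{a-1+1/10}$. If $\eps$ is small, the following two properties hold outside an event whose probability is smaller than every power of $n$.
\begin{itemize}
\item Each point of $\mathcal P$ lies in at most $M$ supports. This follows from Markov's inequality and \eqref{eq:deg} with large $r$.
\item Each support has at most $k+n^{2\eps}$ points. Indeed, given a candidate, the number of other points in its shaded region is binomial with mean at most $3n^\eps$.
\end{itemize}
Since $|f|\le n^k$, the exceptional event is negligible in the moments below. Outside it, every difference $\Delta_jf$ formed from points of $\mathcal P$ is at most $2M$ in absolute value.

Replace one point $z\in\{Z_i,Z_i'\}$ by $z^*$. For $j\ne i$, a candidate can contribute to the resulting change of $\Delta_jf(Z^J)$ only if its support meets both $\{z,z^*\}$ and $\{Z_j,Z'_j\}$. Its contribution is then at most $2$. So the absolute changes of the $\Delta_jf(Z^J)$, including the one with $j=i$, sum to $O(Mn^{2\eps})$. The same holds for $J=\emptyset$, and hence $T_J$ changes by $O(M^2n^{2\eps})$.

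The Efron--Stein inequality gives $\Var T_J=O(n^{1+4\eps}M^4)$, uniformly in $J$. The coefficients in the definition of $T$ sum to $O(\log n)$. Thus \eqref{eq:chat} is
\[
O\Bigl(\frac{n^{1/2+2\eps}M^2\log n}{V}+\frac{nM^3}{V^{3/2}}\Bigr)\le n^{-3/10+2\eps+o(1)}+n^{-1/5+o(1)},
\]
which tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}\,(iii)]
If $\delta(\lambda)\ge1/(2\rho)$, then $\E X_{n,\lambda}\le n^{a-1/(2\rho)+O(\eps)}$ by \eqref{eq:piece}. Otherwise $\gamma(\lambda)\le1/2$, and $\Var X_{n,\lambda}\le n^{2a-1/2+O(\eps)}$. Taking $\eps$ small, we get $\E|X_n-\mu_n|=o(n^a)$. It remains to prove that $\Var X_n\ge cn^{2a}$.

Choose a cover $C$ for which $\gamma=\gamma(C)$ and $\delta=\delta(C)$ satisfy $\gamma\ge2\delta+1$. Then $\delta\ge1$, because $\rho<\infty$. Let $Y_n$ count the occurrences of $\pi$ with all the lines of $C$ shaded. Then $Y_n\le X_n$. This new pattern is floating and has minimum cover $C$, so $\E Y_n\ge cn^{a-\delta}$ by Lemma~\ref{lem:mean}.

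Let $S$ attain the maximum defining $\gamma(C)$. Let $F$ be the event that the permutation has distinct entries, indexed by $S$, with all the adjacencies of positions and of values prescribed by the edges inside $S$. There are at most $n^{2|S|-e_C(S)}$ choices for their positions and values, and each has probability $O(n^{-|S|})$. So $\PP(F)=O(n^{1-\gamma})=O(n^{-2\delta})$. Since $Y_n$ vanishes outside $F$,
\[
\E\bigl[(X_n-\mu_n)\mathbf 1_F\bigr]\ge\E Y_n-\mu_n\PP(F)\ge cn^{a-\delta}.
\]
The Cauchy--Schwarz inequality now gives $\Var X_n\ge cn^{2a-2\delta}/\PP(F)\ge cn^{2a}$.
\end{proof}

\section{Proof of Theorem~\ref{main2}}\label{sec:2}

A boxed pattern has no loose line, so its variance needs a separate argument. We construct a block of entries that can be rearranged without affecting any occurrence that reaches outside a fixed window.

In the next two lemmas $p$ is boxed, and $p(\sigma)$ is its number of occurrences in $\sigma$. An occurrence is a set of $k$ points in the order $\pi$ whose bounding rectangle contains no other point. We identify it with its set of values.

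For $m\ge2$ put $L=(2k+1)(m-1)+1$, and divide $[1,L]$ according to residues modulo $2k+1$. The $m$ values with residue $1$ are the \emph{core values}. Those with residues $2,\dots,k+1$ are the \emph{left guards}, and the others are the \emph{right guards}. For $\omega\in S_m$, let $\beta_\omega\in S_L$ list the left guards in decreasing order, then the core values in the order $\omega$, then the right guards in decreasing order.

\begin{lemma}\label{lem:window}
Suppose that a window of $L$ consecutive entries of $\sigma$ is order isomorphic to $\beta_\omega$. Rearranging its core entries does not change the set of occurrences that are not contained in the window.
\end{lemma}

\begin{proof}
Consider such an occurrence. If its range of positions misses the core, it is unaffected. Otherwise this range contains the positions of all left guards or of all right guards. Between any two core values there are at least $k$ guards of each kind, and the occurrence has a point outside the window. So its range of values contains at most one core value.

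If the range of positions includes the whole core, then after a rearrangement the bounding rectangle contains the same values in the same order. If it does not, the first or last point of the occurrence is a core entry, and this is the only core value in the range of values. Moving that entry within the core again preserves the occurrence. Applying the same argument to the inverse rearrangement completes the proof.
\end{proof}

\begin{lemma}\label{lem:boxvar}
For a boxed pattern, $\Var X_n\ge cn$.
\end{lemma}

\begin{proof}
We first show that $p(\beta_\omega)$ depends on $\omega$ when $m$ is large. The two sides of the bounding rectangle of $k$ uniform points are independent, with density $k(k-1)x^{k-2}(1-x)$. So $\PP(w\le1/m)\ge cm^{1-k}\log m$, and $\mu_m\ge cm\log m$. Hence some $\omega$ has $p(\beta_\omega)\ge p(\omega)\ge cm\log m$.

Now let $\omega$ be the identity, so that $\beta_\omega$ consists of three monotone runs. Any $2k+1$ consecutive values meet all three runs. Consider an occurrence with range of values $[y,y']$.
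\begin{itemize}
\item If it lies in one run, it consists of $k$ consecutive terms of that run.
\item If it uses guards of both kinds, it contains every core value in $[y,y']$.
\item If it uses exactly the left guards and the core, then from each of these two runs it takes the smallest values that are at least $y$.
\item If it uses exactly the core and the right guards, then from each of these two runs it takes the largest values that are at most $y'$.
\end{itemize}
In every case $y'-y\le(k+1)(2k+1)$. So the identity gives $p(\beta_\omega)=O(m)$.

Fix $m$ so large that $p(\beta_\omega)$ has variance $v_0>0$ for uniform $\omega\in S_m$. Take $\lfloor n/L\rfloor$ disjoint windows, and call a window \emph{good} if it is order isomorphic to some $\beta_\omega$. This happens with probability $m!/L!$. Condition on the permutation up to rearrangement of the cores of its good windows. The orders $\omega$ of these cores are then independent and uniform. By Lemma~\ref{lem:window}, $X_n$ equals a constant plus the sum of the corresponding numbers $p(\beta_\omega)$. Therefore $\Var X_n\ge\lfloor n/L\rfloor\,v_0\,m!/L!$.
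\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
By symmetry assume $|A|\le|B|$. A cover contains all the columns of $A$ or all the rows of $B$. Hence $\tau=|A|$, and $\rho\le1$ by Remark~\ref{rem:check}(1). The minimum covers are the set of columns of $A$ and, if $|A|=|B|$, the set of rows of $B$.

If $|A|\le k-2$, then column $1$ or column $k-1$ is loose, and so is some row. There is thus a free corner, and \eqref{eq:nondeg} holds. If $|A|=k-1$, then the pattern is boxed, $a=1$, and \eqref{eq:nondeg} follows from Lemma~\ref{lem:boxvar}. In both cases Theorem~\ref{main1}(ii) applies.
\end{proof}

\section{Proof of Theorem~\ref{main3}}\label{sec:3}

\begin{lemma}\label{lem:rho}
If $t>s$, then $p_{s,t}$ has a free corner and $\rho=t/(t-s)$.
\end{lemma}

\begin{proof}
A cover contains columns $1,\dots,t$, together with either the $s$ columns $t+2,\dots,k-1$ or the rows $1,\dots,t$. The first choice gives the unique minimum cover, and the covers containing it have $\gamma\le\delta$. The second choice, with $j$ further lines, gives $\delta=t-s+j$ and $\gamma\le t+j$, with equality when $j=0$. This determines $\rho$. Row $1$ and column $t+1$ are loose, so there is a free corner.
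\end{proof}

By Theorem~\ref{main1}, this settles the case $t>2s$. Assume from now on that $t<2s$. We realize the permutation as the relative order of independent uniform variables $U_1,\dots,U_n$ on $(0,1)$.

Call $i\le n-t$ a \emph{start} if $U_i<\dots<U_{i+t}$, and put $H_i=U_{i+t}$ and $D_i=U_{i+t}-U_i$. On the event that $i$ is a start, $(H_i,D_i)$ has density
\begin{equation}\label{eq:dens}
\frac{y^{t-1}}{(t-1)!}\,dh\,dy,\qquad 0<y<h<1.
\end{equation}
For a start $i$, call the interval $(U_i,U_{i+t})$ its \emph{strip}. Let $W_i$ be the number of tuples $i+t<j_0<\dots<j_s\le n$ such that $H_i<U_{j_0}<\dots<U_{j_s}$ and no position between $j_0$ and $j_s$ has its value in the strip. Put
\[
\xi_i=\Bigl(1-\frac in\Bigr)\frac{(1-H_i)^{s+1}}{(s+1)!\,D_i^{s}}.
\]
If $i$ is not a start, set $W_i=\xi_i=0$. Then $X_n=\sum_iW_i$.

\begin{lemma}\label{lem:approx}
We have $(X_n-n\sum_i\xi_i)/n^{1+s/t}\to0$ in probability.
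\end{lemma}

\begin{proof}
Condition on $U_i,\dots,U_{i+t}$, where $i$ is a start, and drop the index $i$ from $W$, $H$, $D$ and $\xi$. Sorting the tuples by the number $g$ of unused positions between $j_0$ and $j_s$, we find that the conditional mean of $W$ is
\[
\frac{(1-H)^{s+1}}{(s+1)!}\sum_{g\ge0}(n-i-t-s-g)_+\binom{g+s-1}{s-1}(1-D)^g.
\]
The first factor in the sum differs from $n-i$ by at most $t+s+g$. So this mean is $n\xi+O(D^{-s-1})$.

For $j>i+t$, consider the longest interval in $[i+t+1,n]$ that contains $j$ and in which no position other than $j$ has its value in the strip. Its length $G$ is independent of $U_j$ and satisfies $\E G^r=O(D^{-r})$ for fixed $r$. Resampling $U_j$ affects only tuples inside this interval, so it changes $W$ by at most $G^{s+1}$. Except with probability at most $2D$, neither the old nor the new value lies in the strip. In that case the affected tuples contain $j$, and the change is at most $G^s$. By the Efron--Stein inequality, the conditional variance of $W$ is $O(nD^{-2s-1})$.

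For $D\ge1/n$, the conditional mean of $|W-n\xi|$ is therefore $O(\sqrt n\,D^{-s-1/2})$. Put $y_0=n^{-1/t}/\log n$. By \eqref{eq:dens}, some start has $D_i<y_0$ with probability at most $ny_0^t=o(1)$. The other starts contribute an expected total error of
\[
O\Bigl(n^{3/2}\int_{y_0}^1y^{t-s-3/2}\,dy\Bigr)=O(n^{3/2})+n^{s/t+1/2+1/(2t)+o(1)}.
\]
This is $o(n^{1+s/t})$, because $t<2s$ and $t\ge2$.
\end{proof}

The variables $\xi_i$ have heavy tails, and their large values do not cluster. The rest of the argument is the standard one for such sums; compare Davis \cite{Da}.

\begin{proof}[Proof of Theorem~\ref{main3}]
Put $\zeta_i=\xi_i/n^{1/\alpha}$. By \eqref{eq:dens}, for $x>0$,
\[
n\,\PP(\zeta_i>x)=\frac1{t!}\int_0^1\min\Bigl(nh^t,\ \Bigl(\frac{(1-i/n)(1-h)^{s+1}}{(s+1)!\,x}\Bigr)^{\alpha}\Bigr)\,dh.
\]
Consequently
\begin{equation}\label{eq:tail}
\PP(\zeta_i>x)\le\frac{x^{-\alpha}}n,\qquad \sum_i\PP(\zeta_i>x)\longrightarrow\kappa x^{-\alpha}.
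\end{equation}

Groups of the $\zeta_i$ whose indices are more than $t$ apart are independent. Suppose that $0<|i-j|\le t$ and $\zeta_i,\zeta_j>x$. Then $D_i$ and $D_j$ are $O(n^{-1/t})$, so $t+2$ specified values lie in an interval of length $O(n^{-1/t})$. This has probability $O(n^{-1-1/t})$.

Consider the joint factorial moments of the numbers of $\zeta_i$ in disjoint intervals bounded away from $0$. By the last estimate and \eqref{eq:tail}, the tuples with two indices at distance at most $t$ contribute $o(1)$. For the other tuples the probabilities factor. So the points $\zeta_i$ converge to a Poisson process on $(0,\infty)$ with intensity $\kappa\alpha x^{-\alpha-1}\,dx$, and by \eqref{eq:tail} their maximum is tight.

It follows that, for fixed $0<\eta<1$, the variable
\[
\sum_i\bigl(\zeta_i\mathbf 1_{\zeta_i>\eta}-\E[\zeta_i\mathbf 1_{\eta<\zeta_i\le1}]\bigr)
\]
converges to the law given by \eqref{eq:stable} with the integral restricted to $x>\eta$. By \eqref{eq:tail} and the finite range of dependence,
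\[
\Var\sum_i\zeta_i\mathbf 1_{\zeta_i\le\eta}\le(2t+1)\sum_i\E\bigl[\zeta_i^2\mathbf 1_{\zeta_i\le\eta}\bigr]=O(\eta^{2-\alpha}),
\]
uniformly in $n$. Letting $\eta\to0$, we conclude that $\sum_i(\zeta_i-\E[\zeta_i\mathbf 1_{\zeta_i\le1}])$ converges to the law \eqref{eq:stable}. Lemma~\ref{lem:approx} now gives the theorem, with $b_n=n^{1+1/\alpha}\sum_i\E[\zeta_i\mathbf 1_{\zeta_i\le1}]$.
\end{proof}

\section{A remark on the remaining cases}\label{sec:rem}

Our results do not classify all mesh patterns. Theorem~\ref{main1} does not decide normality when $\rho=2$ or $\rho=\infty$. The first value is attained by $p_{s,2s}$. The second includes the succession pattern, with its Poisson limit, and the patterns $p_{s,t}$ with $t\le s$.

We do not know whether \eqref{eq:nondeg} holds for every floating pattern with $\rho<2$. Once a partly shaded line reaches the border, the variance can be much smaller than the mean suggests. For example, the occurrences of $(21,\{(1,1),(1,2)\})$ pair each entry that is not a left-to-right maximum with the nearest larger entry on its left. For this pattern $X_n$ is $n$ minus the number of left-to-right maxima, so $\mu_n\sim n$ while $\Var X_n\sim\log n$.

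\end{document}
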